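\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\rmi}{{\mathrm{i}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Uniform bounds of families of analytic semigroups via the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{AMS MSC 2020 Mathematics Subject Classification:} 47D06, 34G10, 37L15.\\
\textbf{Keywords:} Sectorial operators, bounded perturbations, uniform exponential decay, Kreiss condition.}

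\begin{document}

\begin{abstract}
We give a short proof of a theorem of Latushkin and Pogan on the exponential decay, uniform in a parameter, of analytic semigroups generated by bounded perturbations of a sectorial operator on a Banach space. The proof consists of one resolvent identity and one integral along a vertical line. It treats all values of the parameter at once, uses no spectral decomposition, and does not need the smoothness hypothesis of the original theorem. The same two ingredients give the full decay rate up to a linear factor, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Estimating a semigroup by means of the resolvent of its generator is a classical theme of operator theory, see \cite{EN,Lu}. On Hilbert spaces the basic result is the Gearhart--Pr\"uss theorem \cite{Ge,Pr}, made quantitative in \cite{HS}. Growth rates on Banach spaces are studied in \cite{EZ,RV}.

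The stability theory of planar fronts calls for such estimates for a whole family of semigroups, indexed by the transverse frequency. The decay rate tends to zero with the frequency, and the constant in front of the exponential must nevertheless stay bounded. Latushkin and Pogan \cite{LP} proved an abstract theorem of this kind and applied it to reaction-diffusion systems and to the bidomain equation. In this paper we give a much shorter proof of their theorem. We begin with their assumptions on an operator $A$ in a complex Banach space $\bX$.

\medskip
\noindent{\bf Hypothesis (H1).} The operator $A$ is \emph{sectorial}: for some $a\in\RR$, $\theta\in(\frac{\pi}{2},\pi)$ and $M_0>0$,
\begin{equation}\label{sectorial}
\Omega_{a,\theta}:=\{\lambda\ne a:|\arg(\lambda-a)|<\theta\}\subseteq\rho(A),\qquad \|R(\lambda,A)\|\leq\frac{M_0}{|\lambda-a|}\quad\mbox{on }\Omega_{a,\theta}.
\end{equation}

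\noindent{\bf Hypothesis (H2).} The set $\sigma(A)\setminus\{0\}$ lies in $\{\re\lambda\leq-\nu\}$ for some $\nu>0$, and $0$ is a semisimple eigenvalue of finite multiplicity, that is, a first order pole of $R(\cdot,A)$ with residue of finite rank.

\medskip
Next, let $E:[0,\infty)\to\cB(\bX)$ satisfy $E(0)=0$. We write $A_\alpha=A+E(\alpha)$ and $T_\alpha(t)=e^{tA_\alpha}$.

\medskip
\noindent{\bf Hypothesis (H3).} The map $E$ is norm continuous, and there are an increasing function $q:[0,\infty)\to[0,\infty)$ and constants $M_1,q_1,q_2>0$ with the following properties:
\begin{enumerate}
\item[(i)] if $\alpha\geq0$ and $\re\lambda>-q(\alpha)$, then $\lambda\in\rho(A_\alpha)$ and $\|R(\lambda,A_\alpha)\|\leq M_1/(\re\lambda+q(\alpha))$;
\item[(ii)] $q(\alpha)=q_1\alpha$ on $[0,q_2]$;
\item[(iii)] $\limsup_{\alpha\to\infty}\|E(\alpha)\|/q(\alpha)<\infty$.
\end{enumerate}

\noindent{\bf Hypothesis (H4).} The quotient $\|E(\alpha)\|/\alpha$ is bounded on $(0,1]$.

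\medskip
Apart from (H3)(i), these assumptions enter our estimates only through the two numbers
\begin{equation}\label{constants}
C:=\sup_{\re\lambda>0}\|\lambda R(\lambda,A)\|,\qquad c:=\sup_{\alpha>0}\frac{\|E(\alpha)\|}{q(\alpha)},
\end{equation}
which are finite by Lemma~\ref{l3.1} below. We can now state the main result.

\begin{theorem}\label{t1.1}
Assume Hypotheses (H1)--(H4). Then, for all $t\geq0$, $\alpha\geq0$ and $\varkappa\in(0,1)$,
\begin{equation}\label{main}
\|T_\alpha(t)\|\leq M(\varkappa)e^{-\varkappa q(\alpha)t},\quad\mbox{where}\quad M(\varkappa)=\frac{eC^2}{2}\Big(1+\frac{M_1(c+1)}{1-\varkappa}\Big)^2.
\end{equation}
\end{theorem}

This contains both main theorems of \cite{LP}. In \cite[Theorem 1.1]{LP} the estimate is proved, with a different $M(\varkappa)$, under a further hypothesis (H5): the quotient $E(\alpha)/\alpha$ converges in norm as $\alpha\to0$, with a prescribed modulus $r(\alpha)$. In \cite[Theorem 1.2]{LP} hypothesis (H5) is traded for simplicity of the eigenvalue $0$. Neither assumption is needed here. Our $M(\varkappa)$ is explicit and depends only on $A$, $M_1$, $\|E(\cdot)\|$ and $q$.

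The proof in \cite{LP} places all the operators $A_\alpha$ in one sector with a fixed positive vertex. The resulting bound blows up as $q(\alpha)\to0$. Small $\alpha$ is therefore handled separately, by means of Riesz projections, transformation operators, an estimate on the stable subspace, and an expansion of the finite dimensional block. We show instead that the \emph{shifted} operators $A_\alpha+\varkappa q(\alpha)$ obey a uniform sectorial estimate with vertex at the \emph{origin}. Indeed, such an operator differs from $A$ by $\mathcal{O}(q(\alpha))$, while its resolvent is $\mathcal{O}(1/q(\alpha))$ in the right half-plane. These two quantities are multiplied in the resolvent identity, and $q(\alpha)$ cancels.

Next, we turn to the endpoint $\varkappa=1$, where the same ingredients give a sharper statement.

\begin{theorem}\label{t1.2}
Assume Hypotheses (H1)--(H4). Then, for all $t\geq0$ and $\alpha\geq0$,
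\begin{equation}\label{endpoint}
\|T_\alpha(t)\|\leq 2eC\Big(C+\frac{M_1^2(c+1)}{\pi}\,q(\alpha)t\Big)e^{-q(\alpha)t}.
\end{equation}
Consequently, the estimate in \eqref{main} also holds with $M(\varkappa)=2eC^2+\dfrac{2CM_1^2(c+1)}{\pi(1-\varkappa)}$.
\end{theorem}

Neither the linear factor nor the order $(1-\varkappa)^{-1}$ can be improved, see Appendix~\ref{s-a}.

The tools we use are known. The resolvent identity is combined with a bound on $\|E(\alpha)\|/q(\alpha)$ already in \cite[Lemma 3.1]{LP}, but only for large $\alpha$ and to the right of a fixed positive vertex. Our contribution is to apply it after the shift, for every $\alpha$, and all the way to the imaginary axis. Bounding a semigroup by integrating the squared resolvent along the line $\re\lambda=1/t$ is a device of Gomilko \cite{Go} and Shi and Feng \cite{SF}, see also Eisner and Zwart \cite{EZ}. For a single analytic semigroup, the Kreiss condition (H3)(i) is known to give a bound with a linear factor, see \cite{EZ} and \cite[Theorem 1.1]{RV}. Theorem~\ref{t1.2} is a uniform version of this fact, and its proof separates low and high frequencies, as does the one in \cite{RV}. Finally, de Rijk and van Winden \cite[Lemma A.1]{dRvW} obtain uniform bounds over norm compact sets of perturbations. They lose a factor $e^{\varepsilon t}$ with fixed $\varepsilon>0$, so their lemma does not cover the regime $q(\alpha)\to0$.

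\medskip
\noindent{\bf Plan of the paper.} Section~\ref{s2} contains the integral estimate for one semigroup. Theorem~\ref{t1.1} is proved in Section~\ref{s3.1} and Theorem~\ref{t1.2} in Section~\ref{s3.2}. Appendix~\ref{s-a} is devoted to optimality.

\medskip
\noindent{\bf A glossary of notation.} We write $\CC_+=\{\lambda\in\CC:\re\lambda>0\}$, and $\cB(\bX)$ for the algebra of bounded operators on $\bX$. The spectrum, resolvent set and resolvent of an operator $B$ are $\sigma(B)$, $\rho(B)$ and $R(\lambda,B)=(\lambda-B)^{-1}$. Scalars are identified with multiples of the identity.

\section{A norm estimate of a single analytic semigroup}\label{s2}

We use only the textbook facts that serve to define $T_\alpha(t)$, see \cite[Chapter 2]{Lu}. A bounded perturbation of a sectorial operator is sectorial. If $B$ satisfies \eqref{sectorial}, then its semigroup is given by
\begin{equation}\label{dunford}
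e^{tB}=\frac{1}{2\pi\rmi}\int_\Gamma e^{\lambda t}R(\lambda,B)\,\rmd\lambda,\quad t>0,
\end{equation}
where $\Gamma$ is the upward oriented boundary of $\Omega_{b,\varphi}$, for any $b>a$ and $\varphi\in(\frac{\pi}{2},\theta)$. Moreover, $e^{t(B+\mu)}=e^{\mu t}e^{tB}$ for $\mu\in\RR$. Since $\theta>\frac{\pi}{2}$, the sector $\Omega_{a,\theta}$ contains all but a bounded part of $\overline{\CC_+}$. Hence every sectorial operator $B$ satisfies
\begin{equation}\label{infinity}
\|R(\lambda,B)\|=\mathcal{O}(|\lambda|^{-1})\quad\mbox{as }|\lambda|\to\infty,\ \re\lambda\geq0.
\end{equation}

The next lemma is standard, cf.\ \cite{EZ,Go,SF}. We prove it to keep the paper self-contained.

\begin{lemma}\label{l2.1}
Assume that $B$ is sectorial and $\CC_+\subseteq\rho(B)$. Then
\begin{equation}\label{line}
\|e^{tB}\|\leq\frac{e}{2\pi t}\int_\RR\big\|R(t^{-1}+\rmi s,B)\big\|^2\,\rmd s\quad\mbox{for any }t>0.
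\end{equation}
In particular, if $\|\lambda R(\lambda,B)\|\leq K$ on $\CC_+$, then $\|e^{tB}\|\leq eK^2/2$ for any $t>0$.
\end{lemma}

\begin{proof}
Fix $t>0$ and take $b>\max\{a,1/t\}$ in \eqref{dunford}. Since $\frac{\rmd}{\rmd\lambda}R(\lambda,B)=-R(\lambda,B)^2$, integration by parts gives
\[
e^{tB}=\frac{1}{2\pi\rmi t}\int_\Gamma e^{\lambda t}R(\lambda,B)^2\,\rmd\lambda.
\]
We move $\Gamma$ within $\Omega_{a,\theta}$ to the line $\re\lambda=b$, and then within $\CC_+$ to the line $\re\lambda=1/t$. Cauchy's theorem allows this: in the regions swept out we have $\re\lambda\leq b$, and the integrand is analytic and $\mathcal{O}(|\lambda|^{-2})$ by \eqref{sectorial} and \eqref{infinity}. On the final line $|e^{\lambda t}|=e$, which yields \eqref{line}. The last assertion follows from $\int_\RR(t^{-2}+s^2)^{-1}\,\rmd s=\pi t$.
\end{proof}

\section{Norm estimates of the perturbed semigroups}\label{s3}

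\subsection{The uniform decay estimate}\label{s3.1}
First, we check that the numbers in \eqref{constants} are finite.

\begin{lemma}\label{l3.1}
Assume Hypotheses (H1)--(H4). Then $1\leq C<\infty$ and $c<\infty$.
\end{lemma}

\begin{proof}
By (H2), the function $\lambda R(\lambda,A)$ extends continuously to $\overline{\CC_+}$, and by \eqref{infinity} it is bounded there near infinity. Thus $C<\infty$. Also $C\geq1$, because $\lambda R(\lambda,A)x=x$ for $x\in\ker A\neq\{0\}$.

The quotient $\|E(\alpha)\|/q(\alpha)$ is bounded near $0$ by (H3)(ii) and (H4), and near infinity by (H3)(iii). On a compact interval $[\delta,\delta']\subset(0,\infty)$ its numerator is continuous and its denominator is at least $q(\delta)>0$. Thus $c<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.1}]
The case $t=0$ is clear since $C\geq1$. Fix $\alpha\geq0$ and $\varkappa\in(0,1)$, write $q=q(\alpha)$, and consider the sectorial operator $B=A_\alpha+\varkappa q$. By (H3)(i) we have $\CC_+\subseteq\rho(B)$ and
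\begin{equation}\label{shift}
\|R(\lambda,B)\|\leq\frac{M_1}{\re\lambda+(1-\varkappa)q}\quad\mbox{for any }\lambda\in\CC_+.
\end{equation}
Since $\|E(\alpha)+\varkappa q\|\leq(c+1)q$, the resolvent identity
\[
R(\lambda,B)=R(\lambda,A)+R(\lambda,A)\big(E(\alpha)+\varkappa q\big)R(\lambda,B)
\]
gives
\begin{equation}\label{key}
\|\lambda R(\lambda,B)\|\leq C\big(1+(c+1)\,q\,\|R(\lambda,B)\|\big)\quad\mbox{for any }\lambda\in\CC_+.
\end{equation}
By \eqref{shift}, $q\|R(\lambda,B)\|\leq M_1/(1-\varkappa)$. So the right-hand side of \eqref{key} is at most
\[
K:=C\Big(1+\frac{M_1(c+1)}{1-\varkappa}\Big).
\]
Lemma~\ref{l2.1} now yields $e^{\varkappa qt}\|T_\alpha(t)\|=\|e^{tB}\|\leq eK^2/2=M(\varkappa)$ for any $t>0$, proving the theorem.
\end{proof}

\subsection{The endpoint $\varkappa=1$}\label{s3.2}
Here we use \eqref{shift} at low frequencies and \eqref{key} at high frequencies.

\begin{proof}[Proof of Theorem~\ref{t1.2}]
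The case $t=0$ is again clear. Fix $t>0$ and $\alpha\geq0$, and set $q=q(\alpha)$, $B=A_\alpha+q$ and $s_0=2C(c+1)q$. The derivation of \eqref{shift} and \eqref{key} remains valid for $\varkappa=1$. Let $\lambda=t^{-1}+\rmi s$. If $|s|\leq s_0$, we use the bound $\|R(\lambda,B)\|\leq M_1t$ from \eqref{shift}. If $|s|>s_0$, then \eqref{key} gives $\|\lambda R(\lambda,B)\|\leq C+\frac12\|\lambda R(\lambda,B)\|$, so that $\|R(\lambda,B)\|\leq2C/|\lambda|$. From \eqref{line} we obtain
\[
e^{qt}\|T_\alpha(t)\|=\|e^{tB}\|\leq\frac{e}{2\pi t}\big(2s_0M_1^2t^2+4C^2\pi t\big),
\]
which is \eqref{endpoint}. The last assertion follows because $\tau e^{-(1-\varkappa)\tau}\leq\frac{1}{e(1-\varkappa)}$ for $\tau\geq0$.
\end{proof}

\begin{remark}\label{r3.2}
Both proofs work with one value of $\alpha$ at a time. Hence \eqref{main} and \eqref{endpoint} hold for $t>0$, with $\alpha$ ranging over an arbitrary set, provided that $A$ is sectorial, $\CC_+\subseteq\rho(A)$, $C<\infty$, $\|E(\alpha)\|\leq cq(\alpha)$ with $q(\alpha)\geq 0$, and (H3)(i) holds. In particular, the spectral gap, the finite multiplicity of the eigenvalue $0$ and the continuity of $E$ play no further role.
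\end{remark}

\appendix

\section{An example}\label{s-a}

We show that Theorem~\ref{t1.2} is optimal, even if $0$ is a simple eigenvalue and $E$ is linear in $\alpha$, so that all hypotheses of \cite{LP} hold. The operator $G$ below is a continuous-time analogue of Shields' example \cite{Sh} of a Kreiss bounded operator whose powers grow linearly.

\begin{example}\label{e-a}
Let $\bY=W^{1,1}(0,1)$ with the norm $\|f\|_\infty+\|f'\|_1$. This is a Banach algebra whose unit has norm one, so the operator of multiplication by $f$ has norm $\|f\|_\bY$. Let $G$ be multiplication by $\rmi x$. For $t\geq0$ and $\mu\in\CC_+$ we have
\begin{equation}\label{G}
\|e^{tG}\|=1+t,\qquad\|R(\mu,G)\|\leq\frac{1}{\re\mu}+\int_\RR\frac{\rmd x}{|\mu-\rmi x|^2}=\frac{1+\pi}{\re\mu}.
\end{equation}
On $\bX=\CC\oplus\bY$, with the maximum norm, we set
\[
A=0\oplus(-I_\bY),\qquad E(\alpha)=\alpha(0\oplus G)-\alpha,\qquad q(\alpha)=\alpha.
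\]
Then $A_\alpha+\alpha=0\oplus(\alpha G-I_\bY)$, so (H3)(i) holds with $M_1=1+\pi$ by \eqref{G}. The other hypotheses are immediate. Moreover, $e^{\alpha t}\|T_\alpha(t)\|\geq(1+\alpha t)e^{-t}$.

Suppose that $\|T_\alpha(t)\|\leq\Phi(q(\alpha)t)e^{-q(\alpha)t}$ for some function $\Phi$ and all $t,\alpha\geq0$. Taking $t=\tau/\alpha$ and letting $\alpha\to\infty$, we find that $\Phi(\tau)\geq1+\tau$ for any $\tau\geq0$. Thus the linear factor in \eqref{endpoint} is necessary. Choosing $\Phi(\tau)=M(\varkappa)e^{(1-\varkappa)\tau}$ and $\tau=(1-\varkappa)^{-1}$, we see that any constant admissible in \eqref{main} satisfies $M(\varkappa)\geq\frac{1}{e(1-\varkappa)}$.
\end{example}

\end{document}
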